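# Minimax estimation of diffusion coefficients in parabolic equation models from a single noisy solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonparametric estimation of the spatially varying coefficients of a linear parabolic equation on the $d$-dimensional torus, when one solution is measured with error at $n$ random space–time points. The diffusion coefficient has Hölder smoothness $\alpha>1$. We first show that a Gaussian initial state of smoothness $s\in(1,\alpha+1)$ almost surely makes every operator in the model identifiable, and that this fails for $s>\alpha+1$. For almost every initial state of the first kind, and for an open dense set of initial states of finite energy, we determine the minimax rates. A scalar diffusivity is estimable at the rate $n^{-\alpha/(2\alpha+d+2)}$. For $d\ge2$, a diffusion matrix is estimable at the rate $n^{-\alpha/(2\alpha+d+4)}$, even in the presence of an unknown and rougher drift and potential, whose rates we also determine. No initial state of finite energy permits faster rates. The estimators solve convex problems and use neither the initial state nor a numerical solution of the equation.

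## 1. Introduction

Parabolic equations describe heat conduction, groundwater flow and the spread of chemical and biological species. Their coefficients are properties of the medium and must usually be inferred from measurements of the evolving state [Yeh (1986), Banks and Kunisch (1989)]. Often only one experiment is available. The same problem arises in the data-driven discovery of differential equations [Rudy et al. (2017), Messenger and Bortz (2021)].

Statistical theory exists for several neighboring problems. Xun et al. (2013) treat finite-dimensional parameters. Kekkonen (2022) obtains optimal rates for an absorption coefficient in the heat equation when the diffusion part is known. Altmeyer and Reiß (2021) and Nickl (2024) estimate a diffusivity in models with random dynamics. He, Zhao and Zhong (2024) study which features of an evolution equation are determined by one solution.

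The closest rate results for a diffusion coefficient under measurement error concern the stationary equation $\nabla\cdot(f\nabla u)=g$ with scalar $f$ [Nickl, van de Geer and Wang (2020), Giordano and Nickl (2020), Nickl (2023)]. There one estimates $u$ and applies a stability inequality that involves two derivatives of $u$. For an $\alpha$-smooth coefficient, the first of these papers obtains the rate $n^{-(\alpha-1)/(2\alpha+d+2)}$ in this way. To our knowledge, the minimax rate for the diffusion coefficient of a parabolic equation observed along one solution has not been determined, for either scalar or matrix coefficients.

Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^d$. We consider the general model

$$
\partial_tu=L_\theta u:=\operatorname{tr}\{A(x)\nabla^2u\}+b(x)\cdot\nabla u+c(x)u,\qquad u(0)=u_0, \tag{1.1}
$$

with unknown $\theta=(A,b,c)$. It contains the anisotropic heat equation $\partial_tu=\nabla\cdot(A\nabla u)$ and the isotropic model

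$$
\partial_tu=\nabla\cdot\{f(x)\nabla u\},\qquad u(0)=u_0. \tag{1.2}
$$

There are two difficulties. First, one initial state must be informative at every point and for every member of an infinite-dimensional class of operators. Second, when $A$ is $\alpha$-smooth, the Hessian of the solution is in general only $(\alpha-1)$-smooth. An argument that passes through the estimation error of the Hessian therefore cannot improve on the rate quoted above. We overcome the first difficulty by a small-ball argument at high frequencies. We overcome the second by a commutator bound in (1.1) and by a stability inequality with only one derivative in (1.2).

Section 2 treats identifiability. Sections 3 and 4 give the estimators and minimax rates for (1.1) and (1.2), respectively. Section 5 discusses the scope of the results, and the Appendix contains all proofs.

## 2. Identifiability of parabolic models

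We write $C^\beta$ and $H^k$ for the Hölder and Sobolev spaces on $\mathbb T$, $\|\cdot\|_2$ for the $L^2(\mathbb T)$ norm, and $|\cdot|$ for Euclidean and Frobenius norms. Let $\mathbb E=\mathrm{Sym}_d\times\mathbb R^d\times\mathbb R$. The second-order jet of a function $w$ is $Jw=(\nabla^2w,\nabla w,w)$, with values in $\mathbb E$. Thus $L_\theta w=\theta\cdot Jw$.

Fix a noninteger $\alpha>1$ and a number $R\ge2\sqrt d$. The parameter space is

$$
\Theta=\{(A,b,c):\ \|A\|_{C^\alpha},\ \|b\|_{C^{\alpha-1}},\ \|c\|_{C^{\alpha-1}}\le R,\quad A=A^T\ge R^{-1}I\}.
$$

Let $\Theta_{\rm div}$ be the subset on which $b=\operatorname{div}A$ and $c=0$. Let $\Theta_{\rm iso}$ be the subset of $\Theta_{\rm div}$ on which $A=fI$. For $u_0\in L^2$, the solution of (1.1) is $u_\theta(t)=e^{tL_\theta}u_0$.

**Definition 1.** The model is *identifiable* from $u_0$ if $\theta\mapsto u_\theta$ is injective on $\Theta$.

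**Definition 2.** The state $u_0$ is *exciting* if, for every $\theta\in\Theta$ and every $x\in\mathbb T$, the vectors $Ju_\theta(t,x)$, $t>0$, span $\mathbb E$.

An exciting state gives identifiability, because $u_\theta=u_{\theta'}$ implies $(\theta-\theta')\cdot Ju_\theta=0$.

Spanning conditions of this kind underlie the reconstruction of elliptic coefficients from several solutions by Bal and Uhlmann (2013). Alberti (2022) obtains such conditions from random boundary values. Imposing them for all coefficients with the same data can be impossible [Alberti, Bal and Di Cristo (2017)]. Definition 2 asks for one initial state that works for the whole of $\Theta$, as a minimax statement requires.

A *Matérn state of smoothness $s$* is a centered Gaussian field on $\mathbb T$ with covariance

$$
\sum_{k\in\mathbb Z^d}(1+|k|^2)^{-s-d/2}e^{ik\cdot(x-y)}.
$$

Almost surely it belongs to $C^{s'}$ for every $s'<s$.

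**Theorem 2.1.**

(i) *If $1<s<\alpha+1$, a Matérn state of smoothness $s$ is almost surely exciting.*

(ii) *If $s>\alpha+1$, then with positive probability two elements of $\Theta$ with different diffusion matrices produce the same solution from a Matérn state of smoothness $s$.*

(iii) *The exciting states in $H^1$ form an open dense subset of $H^1$.*

**Remark 1.** At positive times, solutions are guaranteed to lie in $C^{\alpha+1}$. A random initial state is thus almost surely informative for the whole class when it is rougher than this guaranteed regularity, and not when it is smoother.

## 3. Parabolic models with a diffusion matrix

### 3.1. Measurement model and estimator

Let $Q=(0,T)\times\mathbb T$, with volume $|Q|$. We observe

$$
Y_i=u_\theta(t_i,X_i)+\varepsilon_i,\qquad i=1,\dots,n. \tag{3.1}
$$

If $u_0$ was drawn at random, all statements are conditional on its value.

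We first remove the time derivative. Put

$$
\varphi_j(t)=j^{-2}\sin\{j\pi(2t-T)/T\}\,\mathbf 1_{[T/2,T]}(t),\qquad j\ge1,
$$

and define

$$
v_j(x)=\int\varphi_j(t)u_\theta(t,x)\,dt,\qquad w_j(x)=-\int\varphi_j'(t)u_\theta(t,x)\,dt.
$$

Integration by parts gives

$$
\theta(x)\cdot Jv_j(x)=w_j(x),\qquad j\ge1. \tag{3.2}
$$

For a kernel $W$ and a bandwidth $h\le1$, let $W_h=h^{-d}W(\cdot/h)$, regarded as a function on $\mathbb T$. Set

$$
\hat v_j(x)=\frac{|Q|}{n}\sum_{i=1}^nY_i\varphi_j(t_i)W_h(x-X_i),\qquad
\hat w_j(x)=-\frac{|Q|}{n}\sum_{i=1}^nY_i\varphi_j'(t_i)W_h(x-X_i).
$$

With $R_1=\sqrt3R\|W\|_{L^1}$, the estimator $\hat\theta=(\hat A,\hat b,\hat c)$ is

$$
\hat\theta(x)=\mathop{\arg\min}_{\eta\in\mathbb E,\ |\eta|\le R_1}\ \sum_{j\ge1}\{\eta\cdot J\hat v_j(x)-\hat w_j(x)\}^2. \tag{3.3}
$$

If there are several minimizers, we take the one of least norm. This is a smoothing-based estimator in the tradition of Varah (1982). It can also be viewed as a least squares version of the algebraic reconstruction of Bal and Uhlmann (2013).

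### 3.2. Asymptotic properties

We use the following assumptions.

- **A1.** The points $(t_i,X_i)$ are independent and uniform on $Q$.
- **A2.** The errors are independent $N(0,\sigma^2)$ variables with $\sigma>0$, independent of the design.
- **A3.** The initial state $u_0$ belongs to $H^1$.
- **A4.** The initial state $u_0$ is exciting.
- **A5.** The kernel $W$ is smooth, is supported in the unit ball and has integral one. Its moments of orders $1,\dots,\lfloor\alpha\rfloor$ vanish.

By Theorem 2.1, A3 and A4 hold almost surely for a Matérn state with $1<s<\alpha+1$. Constants below may depend on $\alpha,d,R,T,\sigma,W$ and $u_0$.

**Theorem 3.1.** *Assume* A1–A5 *and let $n$ be sufficiently large.*

(i) *If $h=n^{-1/(2\alpha+d+4)}$, then*

$$
\sup_{\theta\in\Theta}\sup_{x\in\mathbb T}E_\theta|\hat A(x)-A(x)|^2\le Cn^{-2\alpha/(2\alpha+d+4)}.
$$

(ii) *If $h=n^{-1/(2\alpha+d+2)}$, then*

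$$
\sup_{\theta\in\Theta}\sup_{x\in\mathbb T}E_\theta\{|\hat b(x)-b(x)|^2+|\hat c(x)-c(x)|^2\}\le Cn^{-2(\alpha-1)/(2\alpha+d+2)}.
$$

**Theorem 3.2.** *Assume* A1–A3 *and $d\ge2$. There is $c_0>0$ such that, for all sufficiently large $n$,*

$$
\inf_{\tilde A}\sup_{\theta\in\Theta_{\rm div}}E_\theta\|\tilde A-A\|_2^2\ge c_0n^{-2\alpha/(2\alpha+d+4)},
$$

$$
\inf_{\tilde b}\sup_{\theta\in\Theta}E_\theta\|\tilde b-b\|_2^2\ge c_0n^{-2(\alpha-1)/(2\alpha+d+2)}.
$$

*The second bound also holds with $c$ in place of $b$. The infima are over all estimators, including those that use $u_0$.*

Together, these theorems give the minimax $L^2$ rate for each coefficient.

**Remark 2.** The upper bound for $A$ holds over $\Theta$, while the lower bound holds already over $\Theta_{\rm div}$. Ignorance of the drift, the potential and the initial state therefore does not affect the rate for $A$.

**Remark 3.** The estimated Hessians in (3.3) can have bias of order $h^{\alpha-1}$. The proof shows that $\hat\theta$ nevertheless estimates $W_h*\theta$ with a systematic error of order $h^\alpha$. The gain in the rate is polynomial, since

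$$
\frac{\alpha}{2\alpha+d+4}-\frac{\alpha-1}{2\alpha+d+2}=\frac{d+4}{(2\alpha+d+4)(2\alpha+d+2)}.
$$

## 4. Parabolic models with a scalar diffusivity

### 4.1. Measurement model and estimator

Now suppose that the data (3.1) come from (1.2). Equation (3.2) becomes $\nabla\cdot(f\nabla v_j)=w_j$. We measure its residual in $H^{-1}$, as in deterministic equation error methods [Kärkkäinen (1997)]. Define

$$
\Xi(g)=\Big\{\sum_{j\ge1}\|\nabla\cdot(g\nabla\hat v_j)-\hat w_j\|_{H^{-1}}^2\Big\}^{1/2},\qquad
\mathcal F=\{g\in L^2:0\le g\le R\}.
$$

Both $\Xi$ and $\mathcal F$ are convex. Let $\hat f$ be any estimator with values in $\mathcal F$ such that

$$
\Xi(\hat f)\le\inf_{\mathcal F}\Xi+\delta_n. \tag{4.1}
$$

The tolerance $\delta_n>0$ allows for discretization and optimization error.

### 4.2. Asymptotic properties

**Theorem 4.1.** *Let $d\ge1$ and assume* A1–A5. *Take $h=n^{-1/(2\alpha+d+2)}$ and $\delta_n\le h^\alpha$. For all sufficiently large $n$,*

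$$
c_0n^{-2\alpha/(2\alpha+d+2)}\le\inf_{\tilde f}\sup_{\theta\in\Theta_{\rm iso}}E_\theta\|\tilde f-f\|_2^2
\le\sup_{\theta\in\Theta_{\rm iso}}E_\theta\|\hat f-f\|_2^2\le Cn^{-2\alpha/(2\alpha+d+2)}.
$$

*The lower bound requires only* A1–A3.

**Remark 4.** A scalar diffusivity is as difficult to estimate as the first derivative of a regression function, and a diffusion matrix is as difficult as the second derivative. The difference comes from matrix perturbations with zero divergence, which do not interact with the gradient of the solution.

## 5. Discussion

One solution with a sufficiently rough random initial state determines all coefficients of a linear parabolic equation at the minimax rates. The lower bounds hold for every initial state in $H^1$, so no other choice of finite energy improves these rates. The upper bounds use only the observations with $t_i\ge T/2$, and only the mean and variance of the errors.

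The results have limits. We work on the torus, and boundary conditions would force the jets to degenerate at the boundary. We have not treated integer $\alpha$, the range $\alpha<1$, or the critical case $s=\alpha+1$. The constants in the upper bounds depend on $u_0$ through compactness arguments and may be large. Choosing $u_0$ to make them small is a question of experimental design that we do not address.

## Appendix: Proofs

We use the maximum principle and the interior $H^2$, $W^{2,p}$ and Schauder estimates in their standard forms [Gilbarg and Trudinger (2001), Chapters 3, 6, 8 and 9]. Give $\Theta$ the topology of $C^1\times C^0\times C^0$. By the Arzelà–Ascoli theorem, $\Theta$ and $\Theta_{\rm iso}$ are compact. Define

$$
\kappa(u_0)=\inf_{\theta\in\Theta,\ x\in\mathbb T,\ |\eta|=1}\Big\{\sum_j(\eta\cdot Jv_j(x))^2\Big\}^{1/2}.
$$

**Lemma 1.** *Let $u_0\in L^2$.*

(i) *The map $t\mapsto u_\theta(t)$ is real analytic from $(0,\infty)$ into $C^{\alpha+1}$. On compact time intervals, $\|u_\theta(t)\|_{C^{\alpha+1}}\le C\|u_0\|_2$ uniformly over $\Theta$. In particular,*

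$$
\|v_j\|_{C^{\alpha+1}}\le Cj^{-2}\|u_0\|_2,\qquad \|w_j\|_{C^{\alpha+1}}\le Cj^{-1}\|u_0\|_2.
$$

(ii) *Each map $\theta\mapsto v_j$ is continuous from $\Theta$ into $C^2$.*

(iii) *The function $\kappa$ is continuous on $L^2$, and $u_0$ is exciting if and only if $\kappa(u_0)>0$.*

*Proof.* Since $A$ is Lipschitz, we may write

$$
L_\theta=\nabla\cdot(A\nabla)+(b-\operatorname{div}A)\cdot\nabla+c,
$$

with bounded coefficients. By Gårding's inequality, $L_\theta$ generates an analytic semigroup on $L^2$, with domain $H^2$ and with constants uniform over $\Theta$. Hence $u_\theta(t)$ is analytic with values in the domain of each power $L_\theta^k$, with uniform bounds on compact subsets of $(0,\infty)$.

Repeated use of the $W^{2,p}$ estimate and Sobolev embedding, followed by Schauder estimates, embeds this domain in $C^{\alpha+1}$ for large $k$, uniformly over $\Theta$. This proves (i).

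If $\theta_n\to\theta$, the coefficients in the divergence form above converge uniformly. The energy inequality gives $u_{\theta_n}(t)\to u_\theta(t)$ in $L^2$. By (i) and compactness of the embedding $C^{\alpha+1}\subset C^2$, the convergence also holds in $C^2$. Dominated convergence gives (ii).

The map $u_0\mapsto v_j$ is linear, so (i) shows that $\kappa$ is Lipschitz. The functions $\varphi_j$ are complete in $L^2(T/2,T)$. By analyticity, $\eta\cdot Jv_j(x)=0$ for all $j$ if and only if $\eta\cdot Ju_\theta(t,x)=0$ for all $t>0$. The infimum defining $\kappa$ is attained, by (i), (ii) and compactness. This proves (iii). $\square$

For the next lemma, put $\gamma=\min(\alpha-1,1/2)$. Given a center $x$ and a scale $K\ge1$, let $[w]_{\beta,r}$ be the full $C^\beta$ norm of $y\mapsto w(x+y/K)$ on the ball $|y|\le r$. Set

$$
J_Kw=(K^{-2}\nabla^2w,\ K^{-1}\nabla w,\ w),\qquad
\rho(y)=\Big\{1+K^2\sum_{i=1}^d\sin^2\frac{y_i-x_i}{2}\Big\}^{1/2}.
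$$

The weight $\rho(y)$ is comparable to $1+K\operatorname{dist}(x,y)$.

**Lemma 2.** *There is $\mu_0=\mu_0(\alpha,d,R)$ with the following property. Let $\theta\in\Theta$ and $\lambda=\mu K^2$, where $\mu\ge\mu_0$. If $F\in C^\gamma$ satisfies $|F|\le\epsilon\rho^\alpha$ on $\mathbb T$ and $[F]_{\gamma,2}\le\epsilon$, then*

$$
[(\lambda-L_\theta)^{-1}F]_{2+\gamma,1}\le C_\mu\epsilon K^{-2}.
$$

*Proof.* We may assume that $F$ is real. Direct differentiation gives $|\nabla^l\rho^\alpha|\le CK^l\rho^\alpha$ for $l=1,2$. Choose $\mu_0$ larger than $R$ and the growth bounds of all the semigroups, and so large that

$$
(\lambda-L_\theta)\rho^\alpha\ge K^2\rho^\alpha.
$$

By the maximum principle, $z=(\lambda-L_\theta)^{-1}F$ satisfies $|z|\le\epsilon K^{-2}\rho^\alpha$.

The function $z(x+\cdot/K)$ solves a uniformly elliptic equation on $|y|<2$. Its coefficients have $C^\gamma$ norm at most $C_\mu$, and its right side is $-K^{-2}F(x+\cdot/K)$. The weight $\rho$ is bounded on the corresponding ball, so the interior Schauder estimate gives the result. $\square$

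**Proof of Theorem 2.1.** We prove (i) in four steps. Fix an integer $m$, to be chosen later, and put $\mu_i=\mu_0+i$ and $\lambda_i=\mu_iK^2$ for $i\le m$. For $\theta\in\Theta$, $x\in\mathbb T$, a unit vector $\eta\in\mathbb E$ and $g\in C^1$, define

$$
Z_K(\theta,x,\eta;g)=\Big(\eta\cdot J_K\{\lambda_i(\lambda_i-L_\theta)^{-1}g\}(x)\Big)_{i\le m}.
$$

In this proof, constants may depend on $m$, but not on $K$ or $u_0$.

*Step 1: if $u_0\in C^1$ is not exciting, then $Z_K(\cdot\,;u_0)$ has a zero for every $K$.*

There are $\theta$, $x$ and $\eta_0\ne0$ with $\eta_0\cdot Ju_\theta(t,x)=0$ for all $t>0$. Let $z=(\lambda_i-L_\theta)^{-1}u_0\in C^{2+\gamma}$. For $\tau>0$,

$$
e^{\tau L_\theta}z=\int_0^\infty e^{-\lambda_it}u_\theta(t+\tau)\,dt.
$$

The integral converges in $C^2$, because $\|u_\theta(t+\tau)\|_{C^2}\le C_\tau\|u_\theta(t)\|_2$ by Lemma 1. Thus $\eta_0\cdot J(e^{\tau L_\theta}z)(x)=0$.

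A uniformly parabolic Cauchy problem with $C^\gamma$ coefficients and $C^{2+\gamma}$ initial data has a solution that is continuous in $C^2$ up to time zero [Krylov (1996), Chapter 9]. Letting $\tau\to0$ gives $\eta_0\cdot Jz(x)=0$. Multiply the three components of $\eta_0$ by $K^2$, $K$ and $1$, and normalize. This gives the required $\eta$, the same for all $i$.

*Step 2: an a priori bound.*

Suppose that $\|u_0\|_{C^1}\le M$, and let $V=\lambda_i(\lambda_i-L_\theta)^{-1}u_0$. We claim that, at every center,

$$
[V]_{\gamma,2}+[\nabla V]_{\gamma,2}+K^{-1}[\nabla^2V]_{\gamma,2}\le CM. \tag{A.1}
$$

Let $\bar u$ be a standard mollification of $u_0$ at scale $1/K$. It satisfies (A.1), and $[u_0-\bar u]_{\gamma,2}\le CM/K$ at every center. Moreover,

$$
(\lambda_i-L_\theta)(V-\bar u)=\lambda_i(u_0-\bar u)+L_\theta\bar u.
$$

Lemma 2 applies with $\epsilon=CMK$ and gives $[V-\bar u]_{2+\gamma,1}\le CM/K$ at every center. This proves (A.1).

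*Step 3: a net of polynomial size.*

Put $\delta=K^{-\alpha-1}$. We construct a deterministic set $\mathcal N_K$ of at most $CK^N$ triples, where $N$ depends only on $\alpha$ and $d$. For every $(\theta,x,\eta)$, it will contain a triple $(\theta',x',\eta')$ such that

$$
|Z_K(\theta,x,\eta;u_0)-Z_K(\theta',x',\eta';u_0)|\le CM\delta
\quad\text{whenever }\|u_0\|_{C^1}\le M. \tag{A.2}
$$

Choose $\eta'$ from a $\delta$-net of the unit sphere. Choose $x'$ from a grid fine enough that $\{K\operatorname{dist}(x,x')\}^\gamma\le\delta$. Both sets have polynomial size. By (A.1), these two replacements change $Z_K$ by at most $CM\delta$.

For each grid point $x'$, consider the derivatives at $x'$ of $A$ up to order $\lfloor\alpha\rfloor$, and of $b$ and $c$ up to order $\lfloor\alpha\rfloor-1$. They range over a bounded subset of a fixed finite-dimensional space. Hence there is a subset of $\Theta$ of polynomial size that contains, for each $\theta$, an element $\theta'$ matching these derivatives to within $K^{-\alpha}$. With $x'$ as center, Taylor's theorem gives

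$$
|A-A'|\le CK^{-\alpha}\rho^\alpha,\qquad |b-b'|+|c-c'|\le CK^{1-\alpha}\rho^\alpha,
$$

$$
[A-A']_{\gamma,2}\le CK^{-\alpha},\qquad [b-b']_{\gamma,2}+[c-c']_{\gamma,2}\le CK^{1-\alpha}.
$$

Define $V'$ like $V$, with $\theta'$ in place of $\theta$. Then

$$
(\lambda_i-L_{\theta'})(V-V')=(L_\theta-L_{\theta'})V.
$$

By (A.1), Lemma 2 applies with $\epsilon=CMK^{1-\alpha}$. It gives $|J_K(V-V')(x')|\le CM\delta$, which proves (A.2).

*Step 4: a small-ball estimate.*

Fix $(\theta,x,\eta)$ and a unit vector $a\in\mathbb R^m$. The map $\ell(g)=a\cdot Z_K(\theta,x,\eta;g)$ is a bounded linear functional on $C^1$. Writing $e_k(y)=e^{ik\cdot y}$, we have for a Matérn state

$$
\operatorname{Var}\ell(u_0)=\sum_k(1+|k|^2)^{-s-d/2}|\ell(e_k)|^2
\ge C^{-1}K^{-2s}\,K^{-d}\sum_{|k|\le K}|\ell(e_k)|^2. \tag{A.3}
$$

For $|k|\le K$, put $\xi=k/K$ and $L^0=\operatorname{tr}\{A(x)\nabla^2\}$, with the coefficient frozen at $x$. Let

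$$
V^0=\lambda_i(\lambda_i-L^0)^{-1}e_k=\frac{\mu_i}{\mu_i+\xi^TA(x)\xi}\,e_k.
$$

Then

$$
\lambda_i(\lambda_i-L_\theta)^{-1}e_k-V^0=(\lambda_i-L_\theta)^{-1}(L_\theta-L^0)V^0.
$$

Since $A$ is Lipschitz, Lemma 2 applies to the right side with $\epsilon=CK$. Uniformly in all the parameters,

$$
\ell(e_k)=e_k(x)P_\eta(\xi)\sum_{i=1}^m\frac{a_i\mu_i}{\mu_i+\xi^TA(x)\xi}+O(K^{-1}),
$$

where $P_\eta(\xi)=\eta\cdot(-\xi\xi^T,\sqrt{-1}\,\xi,1)$.

The polynomial $P_\eta$ is not zero. The sum is a nonzero rational function of $\xi$, because the $\mu_i$ are distinct. The squared modulus of their product therefore has a positive integral over $|\xi|\le1$. This integral is continuous in $(\eta,a,A(x))$, which ranges over a compact set, and its Riemann sums converge uniformly.

By (A.3), the covariance matrix of $Z_K(\theta,x,\eta;u_0)$ is at least $C^{-1}K^{-2s}I$ for all large $K$. Its Gaussian density is consequently bounded by $CK^{sm}$. Steps 1 and 3 and a union bound now give

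$$
P\{u_0\text{ is not exciting},\ \|u_0\|_{C^1}\le M\}\le C_MK^{N-m(\alpha+1-s)}.
$$

Choose $m>N/(\alpha+1-s)$. Letting $K\to\infty$ and then $M\to\infty$ proves (i).

For (ii), the Matérn law is a Gaussian measure on the closure of the smooth functions in $C^{\alpha+1}$. The constant function $1$ belongs to its Cameron–Martin space, and hence to its support. With positive probability, $u_0$ is therefore so close to $1$ in $C^{\alpha+1}$ that

$$
(aI,\ 0,\ -a\,\Delta u_0/u_0)\in\Theta\qquad\text{for }a=1\text{ and }a=3/2.
$$

Both parameters produce the stationary solution $u(t)=u_0$.

For (iii), openness follows from Lemma 1(iii). Density follows from (i), because a Matérn law with $s>1$ has full support in $H^1$. $\square$

The next lemma is a higher-order form of the commutator estimate of Constantin, E and Titi (1994).

**Lemma 3.** *Under* A5, *if $F\in C^{\alpha-1}$ and $G\in C^\alpha$, then*

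$$
\|W_h*(FG)-(W_h*F)(W_h*G)\|_\infty\le Ch^\alpha\|F\|_{C^{\alpha-1}}\|G\|_{C^\alpha}.
$$

*Proof.* Normalize both norms to one and fix $x$. The expression is unchanged when a constant is subtracted from $G$, so assume $G(x)=0$. Then $W_h*G(x)=O(h^\alpha)$, and $W_h*F$ is bounded.

Let $p$ and $q$ be the Taylor polynomials of $F$ and $G$ at $x$, of degrees $\lfloor\alpha\rfloor-1$ and $\lfloor\alpha\rfloor$. Since $G(y)=O(|y-x|)$,

$$
FG=pq+(F-p)G+p(G-q)=pq+O(|y-x|^\alpha).
$$

As a polynomial in $y-x$, $pq$ has no constant term. The kernel annihilates its terms of degree at most $\lfloor\alpha\rfloor$, and the remaining terms contribute $O(h^\alpha)$. Thus $W_h*(FG)(x)=O(h^\alpha)$. $\square$

**Proof of Theorem 3.1.** By A1 and A2, $E\hat v_j=W_h*v_j$ and $E\hat w_j=W_h*w_j$. By Lemma 1, $u_\theta$ is uniformly bounded for $T/2\le t\le T$. Hence, for $l=0,1,2$,

$$
E|\nabla^l\hat v_j(x)-\nabla^lW_h*v_j(x)|^2\le\frac{Cj^{-4}}{nh^{d+2l}},\qquad
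E|\hat w_j(x)-W_h*w_j(x)|^2\le\frac{Cj^{-2}}{nh^d}. \tag{A.4}
$$

Fix $x$. Define linear maps from $\mathbb E$ to $\ell^2$ by

$$
M_h\eta=(\eta\cdot W_h*Jv_j(x))_j,\qquad \hat M\eta=(\eta\cdot J\hat v_j(x))_j.
$$

Put $w_h=(W_h*w_j(x))_j$, $\hat w=(\hat w_j(x))_j$ and $\theta_h=W_h*\theta(x)$. Then $|\theta_h|\le R_1$.

Lemma 1 gives $|W_h*Jv_j-Jv_j|\le Cj^{-2}h^{\alpha-1}$. By A4, $\kappa=\kappa(u_0)>0$. For all small $h$, uniformly in $\theta$ and $x$, it follows that

$$
\|M_h\eta\|\ge\tfrac12\kappa|\eta|.
$$

Apply Lemma 3 to the three products in (3.2), taking for $(F,G)$ the components of $(\nabla^2v_j,A)$, $(b,\nabla v_j)$ and $(c,v_j)$. Summing over $j$ gives

$$
\|M_h\theta_h-w_h\|\le Ch^\alpha.
$$

By (3.3), $\|\hat M\{\hat\theta(x)-\theta_h\}\|\le2\|\hat M\theta_h-\hat w\|$. Therefore

$$
\begin{aligned}
\tfrac12\kappa|\hat\theta(x)-\theta_h|
&\le2\|\hat M\theta_h-\hat w\|+2R_1\|\hat M-M_h\|\\
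&\le Ch^\alpha+4R_1\|\hat M-M_h\|+2\|\hat w-w_h\|.
\end{aligned}
$$

Squaring and using (A.4), we obtain

$$
E|\hat\theta(x)-W_h*\theta(x)|^2\le C\Big(h^{2\alpha}+\frac1{nh^{d+4}}\Big).
$$

Finally, $|W_h*A-A|\le Ch^\alpha$ and $|W_h*b-b|+|W_h*c-c|\le Ch^{\alpha-1}$. The two choices of $h$ give (i) and (ii). $\square$

**Proof of Theorem 3.2 and of the lower bound in Theorem 4.1.** We perturb the Laplacian by operators $D_\psi$ that depend linearly on a smooth function $\psi$. Numerical subscripts on $\psi$, $u$ and $\phi$ denote partial derivatives. In each case we record the smoothness $\beta$ of the target coefficient, the number $r$ of derivatives of $\psi$ that it contains, and an identity obtained by integration by parts.

(a) *Scalar diffusivity*, with $(\beta,r)=(\alpha,1)$. Take $D_\psi u=\nabla\cdot(\psi_1\nabla u)$. Then

$$
\int\phi\,D_\psi u=\int\psi\,\partial_1(\nabla u\cdot\nabla\phi).
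$$

(b) *Diffusion matrix*, with $(\beta,r)=(\alpha,2)$. Take $D_\psi u=\nabla\cdot(H\nabla u)$, where the upper left block of $H$ is

$$
\begin{pmatrix}\psi_{22}&-\psi_{12}\\-\psi_{12}&\psi_{11}\end{pmatrix}
$$

and all other entries vanish. Then $\operatorname{div}H=0$, and the third derivatives cancel to give

$$
\int\phi\,D_\psi u=\int\psi\,(u_{11}\phi_{22}+u_{22}\phi_{11}-2u_{12}\phi_{12}).
$$

(c) *Drift*, with $(\beta,r)=(\alpha-1,2)$. Take $D_\psi u=-\psi_{12}u_1+\psi_{11}u_2$. This drift has zero divergence, and

$$
\int\phi\,D_\psi u=\int\psi\,\partial_1(\phi_1u_2-\phi_2u_1).
$$

(d) *Potential*, with $(\beta,r)=(\alpha-1,2)$. Take $D_\psi u=\psi_{11}u$. Then

$$
\int\phi\,D_\psi u=\int\psi\,\partial_1^2(u\phi).
$$

In all four cases $D_\psi^*=\pm D_\psi$ and, by density,

$$
\Big|\int\phi\,D_\psi u\Big|\le C\|\psi\|_\infty\|u\|_{H^2}\|\phi\|_{H^2},\qquad u,\phi\in H^2. \tag{A.5}
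$$

Fix a nonzero smooth function $\chi$ supported in the unit ball. For small $h$, choose $q\asymp h^{-d}$ points $x_k\in\mathbb T$ at mutual distance at least $3h$. For $\omega\in\{0,1\}^q$, put

$$
\psi_\omega=\delta h^{\beta+r}\sum_{k=1}^q\omega_k\chi\{(\cdot-x_k)/h\},\qquad L_\omega=\Delta+D_{\psi_\omega}.
$$

The coefficients of $D_{\psi_\omega}$ have norm at most $C\delta$ in the spaces that define $\Theta$. For a small constant $\delta$, the parameter of $L_\omega$ therefore lies in $\Theta_{\rm iso}$ in case (a), in $\Theta_{\rm div}$ in case (b), and in $\Theta$ in cases (c) and (d). The squared $L^2$ distance between the target coefficients for $\omega$ and $\omega'$ is a positive constant times

$$
\delta^2h^{2\beta+d}\,\#\{k:\omega_k\ne\omega_k'\}. \tag{A.6}
$$

Let $u^*(t)=e^{t\Delta}u_0$. By A3, $\|u^*\|_{L^2(0,T;H^2)}\le C$. The difference $z=e^{tL_\omega}u_0-u^*$ satisfies

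$$
\partial_tz=L_\omega z+D_{\psi_\omega}u^*,\qquad z(0)=0.
$$

Let $\phi$ solve $-\partial_t\phi=L_\omega^*\phi+z$ with $\phi(T)=0$. For the Laplacian, Fourier expansion shows that the solution map of this backward problem is bounded from $L^2(Q)$ to $L^2(0,T;H^2)$. The operator $D_{\psi_\omega}^*$ has norm at most $C\delta$ from $H^2$ to $L^2$. For small $\delta$, a Neumann series thus gives $\|\phi\|_{L^2(0,T;H^2)}\le C\|z\|_{L^2(Q)}$. By duality and (A.5),

$$
\|z\|_{L^2(Q)}^2=\int_Q\phi\,D_{\psi_\omega}u^*\le C\delta h^{\beta+r}\|z\|_{L^2(Q)}.
$$

The laws $P_\omega$ of the data consequently satisfy

$$
\mathrm{KL}(P_\omega,P_0)=\frac{n\|z\|_{L^2(Q)}^2}{2\sigma^2|Q|}\le Cn\delta^2h^{2\beta+2r}.
$$

By the Varshamov–Gilbert lemma, there are $S\ge2^{q/8}$ nonzero binary vectors at Hamming distance at least $q/8$ from each other and from zero. Take $h=n^{-1/(2\beta+2r+d)}$. If $\delta$ is sufficiently small, all the divergences above are at most $(\log S)/16$. By (A.6), the corresponding coefficients are separated in $L^2$ by a constant multiple of $h^\beta$.

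Fano's method [Tsybakov (2009), Lemma 2.9 and Theorem 2.5] bounds the minimax squared risk below by

$$
c_0h^{2\beta}=c_0n^{-2\beta/(2\beta+2r+d)}.
$$

Substituting the four values of $(\beta,r)$ proves the assertions. $\square$

**Lemma 4.** *Assume* A4, *and put $N_\theta(g)^2=\sum_j\|\nabla\cdot(g\nabla v_j)\|_{H^{-1}}^2$. There is $C$ such that $\|g\|_2\le CN_\theta(g)$ for all $\theta\in\Theta_{\rm iso}$ and $g\in L^2$.*

*Proof.* The matrix field $\Gamma=\sum_j\nabla v_j\nabla v_j^T$ is bounded in $C^1$ and satisfies $\Gamma\ge\kappa^2I$, uniformly in $\theta$. Put

$$
m_j=\Gamma^{-1}\nabla v_j,\qquad a_\theta=\sum_jm_j\Delta v_j.
$$

Then $\|m_j\|_{C^1}\le Cj^{-2}$, and $\theta\mapsto a_\theta$ is continuous into $C^0$ by Lemma 1. For smooth $g$,

$$
\sum_jm_j\,\nabla\cdot(g\nabla v_j)=\nabla g+ga_\theta. \tag{A.7}
$$

Multiplication by a $C^1$ function is bounded on $H^{-1}$, so (A.7) extends to every $g\in L^2$. Since $\|g\|_2\le C(\|\nabla g\|_{H^{-1}}+\|g\|_{H^{-1}})$, we obtain

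$$
\|g\|_2\le C\{N_\theta(g)+\|ga_\theta\|_{H^{-1}}+\|g\|_{H^{-1}}\}. \tag{A.8}
$$

Suppose that the lemma fails. Then there are $\theta_n$ and $g_n$ with $\|g_n\|_2=1$ and $N_{\theta_n}(g_n)\to0$. Along a subsequence, $\theta_n\to\theta$ and $g_n\to g$ weakly in $L^2$. By Lemma 1(ii), $\nabla\cdot(g\nabla v_j)=0$ for every $j$, where $v_j$ corresponds to $\theta$.

Identity (A.7) gives $\nabla g=-ga_\theta\in L^2$. We may therefore expand the divergence and obtain

$$
(gI,\nabla g,0)\cdot Jv_j=0\quad\text{almost everywhere, for all }j.
$$

Since $\kappa>0$, this forces $g=0$. Thus $g_n$ and $g_na_{\theta_n}$ tend to zero weakly in $L^2$, and hence strongly in $H^{-1}$. This contradicts (A.8). $\square$

**Proof of the upper bound in Theorem 4.1.** Define

$$
e_n=R\Big(\sum_j\|\nabla\hat v_j-\nabla v_j\|_2^2\Big)^{1/2}+\Big(\sum_j\|\hat w_j-w_j\|_2^2\Big)^{1/2}.
$$

Lemma 1, A5 and (A.4) give

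$$
Ee_n^2\le C\Big(h^{2\alpha}+\frac1{nh^{d+2}}\Big)\le Ch^{2\alpha}.
$$

Because $w_j=\nabla\cdot(f\nabla v_j)$, the triangle inequality yields

$$
|\Xi(g)-N_\theta(g-f)|\le Ce_n\qquad\text{for all }g\in\mathcal F.
$$

In particular, $\Xi(f)\le Ce_n$. By (4.1), $N_\theta(\hat f-f)\le Ce_n+\delta_n$. Lemma 4 now gives

$$
E\|\hat f-f\|_2^2\le C(Ee_n^2+\delta_n^2)\le Cn^{-2\alpha/(2\alpha+d+2)},
$$

uniformly over $\Theta_{\rm iso}$. $\square$
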